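\documentclass[preprint,prl,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Crossover from percolation to diffusion in a medium with rough fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diffusion is studied in a percolation medium whose elements follow slow,
independent, reversible dynamics. The exponent $q$, which governs the growth of
the diffusion coefficient below the threshold, is shown to be non-universal. It
depends on the power $H$ with which the switching probability of an element
grows with time. On the triangular lattice $q=91/36+1/H$. In dimensions
$d\ge11$ all the crossover exponents are found: $q=1/H$, $s=3H/(3H+1)$ and
$m=H/(3H+1)$. The latter were known only for Poisson switching, where $H=1$.
\end{abstract}

\maketitle

A particle confined to the conducting part of a random medium is trapped below
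the percolation threshold, unless the medium changes with time. This situation
arises in polymer electrolytes, microemulsions and electron glasses. It has been
treated by renewal models and effective medium theory \cite{renew}, and by
scaling arguments for stirred mixtures \cite{grest,stir}. Tsigankov and Efros
\cite{te} described a slowly changing medium by four critical exponents and
solved a one-dimensional model. Rigorous work near the threshold has dealt with
Poisson switching, in which every element is redrawn independently at a constant
rate \cite{pss,gu}. The strongest result is due to Zuo and Peres \cite{zp}, who
found the diffusion coefficient of that model up to constant factors for
$d\ge11$. They build on the static theory of Gu, Hutchcroft and Li \cite{ghl}.

Poisson switching is a special case. If a region conducts when a fluctuating
potential lies below a given level, as in the physical example of
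Ref.~\cite{te}, it opens and closes in bursts. In this paper we treat general
independent reversible dynamics with a power-law switching probability. We prove
that {\em the crossover exponents vary continuously with the temporal roughness
of the medium}, although its snapshots are always ordinary percolation. We
compute $q$ in two dimensions and all the exponents for $d\ge11$.

Let $p$ be the fraction of conducting elements and $X=p-p_c$. Let
$h=\tau_f/\tau_s\ll1$ be the ratio of the hopping time to the relaxation time of
the medium. In units of the lattice constant and of $\tau_f$, the scaling theory
of Ref.~\cite{te} writes the diffusion coefficient as $D=h^s\psi(X/h^m)$. Well
below the critical region $D\sim h|X|^{-q}$, and well above it $D\sim X^t$. The
exponents are tied by
\begin{equation}
m=s/t,\qquad s+mq=1.
\label{rel}
\end{equation}

The value of $q$ can be guessed as follows. The mean squared radius of the
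cluster containing the particle grows as $|X|^{-(2\nu-\beta)}$ \cite{gaa}. If
clusters are renewed at a fixed rate, this gives the familiar $q=2\nu-\beta$
\cite{grest}. Large clusters are fragile, however (compare Ref.~\cite{stir}):
they are rebuilt as soon as a fraction $|X|$ of the elements has switched. If a
fraction $(h\tau)^H$ switches in a time $\tau$, this takes a time $|X|^{1/H}/h$,
which suggests $q=2\nu-\beta+1/H$. This argument is not a proof. For $H<1$ the
same few elements switch back and forth, and the particle could merely follow
them back and forth. Most of the work below goes into excluding this.

We now define the model. The elements are either the bonds of $\mathbb Z^d$,
$d\ge2$, or the sites of the triangular lattice. Each element $e$ carries an
independent copy $Z_e(\theta)$ of a stationary reversible Markov process with
spectral gap at least one. Here $\theta=h\tau$ is the slow time. The element is
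open when $Z_e$ lies in a fixed set of probability $p$. We put $a_{xy}=1$ if the
bond $xy$ is open (in the site model, if both its ends are open), and $a_{xy}=0$
otherwise. The particle starts at the origin and jumps from $x$ to a neighbor
$y$ at the rate $a_{xy}$. If $r_1(\tau)$ is its first coordinate, then
$D=\lim_{\tau\to\infty}\av{r_1(\tau)^2}/2\tau$.

Let $\delta(\theta)$ be the probability that an element is closed at time $0$
and open at time $\theta$. Let $\delta^*(\theta)$ be the probability that it is
closed at time $0$ and open at some moment of $[0,\theta]$; openings of zero
total duration are ignored. Our assumption is that
\begin{equation}
c\,\theta^H\le\delta(\theta)\le\delta^*(\theta)\le C\theta^H
\label{H}
\end{equation}
for small $\theta$ and for $p$ near $p_c$. Throughout, $c$ and $C$ are positive
constants which may change from line to line and never depend on $p$ or $h$. By
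the spectral theorem $\delta$ is continuous and concave, so $H\le1$.

Every $H$ in $(0,1]$ occurs. Poisson switching has $H=1$. For $1/2<H<1$, let
$Z_e$ be a symmetric L\'evy flight of index $1/H$ on a circle, and let the
element be open on an arc. Then Eq.~(\ref{H}) holds because both the typical and
the mean maximal displacement are of order $\theta^H$. For $H\le1/2$, let the
element be open when a Gaussian potential $V$ is below a fixed level. An
Ornstein--Uhlenbeck potential gives $H=1/2$. For $H<1/2$ take
$V=\sum_{j\ge0}2^{-jH}V_j$, where the $V_j$ are independent Ornstein--Uhlenbeck
processes of unit variance and rates $2^j$. This is noise with the spectrum
$1/f^{1+2H}$, and $Z_e=(V_j)$. In both Gaussian cases
$V(\theta)=[1-O(\theta^{2H})]V(0)+Y(\theta)$, with $Y$ independent of $V(0)$.
The standard deviation of $Y(\theta)$ and, by Dudley's bound, the mean of
$\max_{[0,\theta]}|Y|$ are of order $\theta^H$. This gives Eq.~(\ref{H}).

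There are three results. The first two concern $D_0=\lim_{h\to0}D/h$ at
$p=p_c-w$, with $w>0$ small. Let $\sigma(p)$ be the conductivity of the frozen
medium, and $R^2(p)$ the mean of $\max|x|^2$ over the cluster of the origin.
{\em In every dimension}
\begin{equation}
c\,\sigma(p_c+w)\,w^{-1/H}\le D_0\le C R^2(p_c-w/2)\,w^{-1/H}.
\label{all}
\end{equation}
If $\sigma$ and $R^2$ obey power laws, as any scaling theory assumes, then
$q-1/H$ stays bounded as $H\to0$. Hence $q$ cannot be universal in any dimension
$d\ge2$, including $d=3$.

{\em On the triangular lattice}
\begin{equation}
c\,L^2\pi(L)\,w^{-1/H}\le D_0\le C L^2\pi(L)\,w^{-1/H},
\label{two}
\end{equation}
where $L$ is the correlation length and $\pi(L)$ is the critical probability
that the origin is connected to distance $L$. Since $L=w^{-4/3+o(1)}$ and
$\pi(L)=L^{-5/48+o(1)}$ \cite{sw}, it follows that $q=91/36+1/H$.

The third result covers the whole crossover. Put $m=H/(3H+1)$ and
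$w=\max(|X|,h^m)$. {\em For $d\ge11$, every $\eta>0$ and small $w$,}
\begin{equation}
c_\eta w^\eta D_*\le D\le CD_*,\qquad
D_*=\begin{cases}
h|X|^{-1/H}, & X\le-h^m,\\
h^{3m}, & |X|\le h^m,\\
X^3, & X\ge h^m.
\end{cases}
\label{high}
\end{equation}
Thus $q=1/H$, $s=3m$ and $t=3$, and both relations (\ref{rel}) hold.

The derivation goes in the following order. We write $D$ as a minimum of an
energy. The upper bounds come from opening every element that opens during a
time $T$. The lower bounds come from two snapshots of the medium, a time $T$
apart, whose union percolates. The particle must then be passed between clusters
that exist at different times. We show that this is cheap because the clusters
involved have a large mass.

Let $u(x)$ be a square integrable stationary field, that is, a fixed function of
the state $Z$ of the medium as seen from $x$. Put $F(x)=x_1+u(x)$. Then
\begin{equation}
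D=\inf_u\Phi[u],\qquad
\Phi[u]=\frac12\sum_y\av{a_{0y}[F(y)-F(0)]^2}+h\,\mathcal E[u].
\label{var}
\end{equation}
Here $y$ runs over the neighbors of the origin, and
$\mathcal E[u]=\sup_\theta\av{[u(0,Z(\theta))-u(0,Z(0))]^2}/2\theta$ is the
Dirichlet form of the medium. This is the standard formula for a reversible
environment \cite{kv}. Indeed, the medium seen from the particle is a reversible
process, with generator $-\mathcal L$, say. With the local drift
$j=\sum_ya_{0y}y_1$ one has
$D=\frac12\sum_y\av{a_{0y}y_1^2}-\av{j\,\mathcal L^{-1}j}$, and completing the
square gives Eq.~(\ref{var}).

The conductivity $\sigma(p)$ is the same infimum without the last term. By
Jensen's inequality it makes no difference there whether $u$ depends on $Z$ or
only on the set of open elements. Therefore $D\ge\sigma(p)$. It is also clear
from Eq.~(\ref{var}) that $D/h$ is non-increasing in $h$, so $D_0$ exists.

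For lower bounds we may assume that
\begin{equation}
|u|\le h^{-1/2}.
\label{cut}
\end{equation}
To see this, subtract the mean of $u$. The spectral gap then gives
$\av{u^2}\le\Phi/h$. Cutting $u$ off at $\pm h^{-1/2}$ increases neither
$\mathcal E$ nor $|u(y)-u(0)|$, and it affects a given site with probability at
most $\Phi$. So it multiplies $\Phi$ by at most a constant.

We begin with the upper bounds. For any $u$ and any $T>0$, let $\xi_i$ be the
increment of $F(r(\tau),Z(h\tau))$ over the $i$th interval of length $T$. It
changes sign under time reversal. If $b$ is the mean of $\xi_1$ given the
initial medium, then for $i\ge1$
$\av{\xi_1\xi_{i+1}}=-\av{b\,e^{-(i-1)T\mathcal L}b}\le0$. Summing the
increments, we obtain
\begin{equation}
D\le\av{\xi_1^2}/2T.
\label{one}
\end{equation}
Let $a^+$ be the configuration of all elements open at some moment of $[0,T]$, a
device used in Refs.~\cite{pss,gu}. It is ordinary percolation with density
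$p^+=p+\delta^*(hT)$. Up to time $T$ the particle stays in its $a^+$ cluster, so
$u=0$ gives $D\le R^2(p^+)/2T$. For $p=p_c-w$ we take $T=cw^{1/H}/h$, with $c$
so small that $\delta^*\le w/2$. This proves the upper bound in
Eq.~(\ref{all}).

For the critical region we need a finer comparison. Let $D_P(p,\mu)$ be the
diffusion coefficient of the bond model with Poisson switching at rate $\mu$. We
claim that
\begin{equation}
D\le3D_P(p^+,\mu),\qquad \mu=\frac{\delta^*(hT)}{Tp^+(1-p^+)}.
\label{comp}
\end{equation}
Take a trial function $F^+=x_1+u^+$ depending on $a^+$, and let $u$ be the mean
of $u^+$ given $Z(0)$. (A similar smoothing is used in Ref.~\cite{zp}.) By
reversibility, the same function of $Z(hT)$ is the mean of $u^+$ given $Z(hT)$.
We write
\[
\xi_1=[u-u^+](r(T))+[F^+(r(T))-F^+(0)]+[u^+-u](0).
\]
The jump rates are symmetric, so they preserve the counting measure for every
history of the medium. Hence this history has the same law seen from $r(\tau)$
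as seen from the origin, and the two outer terms have the same mean square.

Given $Z(0)$, the variables $a_e^+$ are independent. Their conditional variances
have mean at most $\delta^*$, since $a^+_e=1$ if $e$ is open at time $0$. By the
Efron--Stein inequality each outer term has mean square at most $\delta^*I$.
Here $I=\sum_e\av{(\partial_eu^+(0))^2}$, and $\partial_e$ is the change caused
by opening $e$.

For the middle term we fix the history and use the forward--backward
decomposition \cite{lz}. Subtracting the integrated drift from
$F^+(r(T))-F^+(0)$ gives a martingale. The reversed walk has the same rates at
the same moments, so subtracting the same integral from $F^+(0)-F^+(r(T))$ gives
a backward martingale. The middle term is half their difference. Since
$a\le a^+$, each martingale has mean square at most
$T\sum_y\av{a^+_{0y}[F^+(y)-F^+(0)]^2}$. Thus Eq.~(\ref{one}) gives
\[
D\le3\Big\{\frac12\sum_y\av{a^+_{0y}[F^+(y)-F^+(0)]^2}+\frac{\delta^*}{T}I\Big\}.
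\]
The Poisson Dirichlet form is $\mu p^+(1-p^+)I$, so minimizing over $u^+$ proves
Eq.~(\ref{comp}).

For $d\ge11$, $p$ near $p_c$ and $\mu\le1$, Theorem 1.1 of Ref.~\cite{zp} gives
$D_P\le C[\mu^{3/4}+\max(p-p_c,0)^3]$, and also $D_P\le C\mu/(p_c-p)$ if
$p<p_c$. Take $w$ as in Eq.~(\ref{high}) and again $T=cw^{1/H}/h$. Then
$p^+\le p+w/2$ and $\mu\le Chw^{1-1/H}\le Cw^4$. If $X\le-h^m$, the second
estimate gives $D\le Chw^{-1/H}$. Otherwise the first gives $D\le Cw^3$. This is
the upper bound in Eq.~(\ref{high}).

We turn to the lower bounds. Let $|p-p_c|\le w$, and choose $\theta$ so that
$\delta(\theta)=2w$. Then $T=\theta/h$ is of order $w^{1/H}/h$. Consider the two
snapshots $Z=Z(0)$ and $Z'=Z(\theta)$. We call an element {\em firm} if it is
open in both, and {\em weak} if it is open in exactly one. Different elements
are independent. The firm elements have density $p-2w\le p_c-w$, and the weak
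ones have density $4w$. Their union $\zeta$ has density $p+2w\ge p_c+w$.

Toss a fair coin $\omega_e$ for each element, and let $Z^\omega_e$ be $Z_e$ or
$Z'_e$ according to the result. The mixed state $Z^\omega$ has the equilibrium
law. Fix a trial function obeying Eq.~(\ref{cut}), and put $G(x)=F(x,Z)$ and
$F^\omega(x)=F(x,Z^\omega)$. With a bar for the average over the coins, define
\[
J(z)=\sum_y\overline{a^\omega_{zy}[F^\omega(y)-F^\omega(z)]^2},\qquad
\Delta(z)=\overline{[F^\omega(z)-G(z)]^2}.
\]
These satisfy
\begin{equation}
\av{J}\le2\Phi,\qquad \av{\Delta}\le2T\Phi.
\label{JD}
\end{equation}
The first inequality is immediate. For the second, let $P$ be the transition
operator of one element over the time $\theta$. The transition operator from $Z$
to $Z^\omega$ is the tensor product of the operators $(1+P)/2$. Since
$0\le P\le1$, it is not smaller than the tensor product of the operators $P$.
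Hence $\av{\Delta}\le\av{[u(0,Z')-u(0,Z)]^2}\le2\theta\mathcal E[u]$.

Let $A$ and $A'$ be subsets of a finite set $\Omega$, each with at least $M$
sites. Suppose that the firm elements, together with a fixed set of at most $k$
weak ones, join every site of $A$ to every site of $A'$ by a path in $\Omega$ of
length at most $\ell$. Then the mean values $G_A$ and $G_{A'}$ of $G$ on these
sets obey
\begin{equation}
(G_A-G_{A'})^2\le6\cdot2^k\sum_{z\in\Omega}\big[\ell J(z)+\Delta(z)/M\big].
\label{key}
\end{equation}
Indeed, with probability at least $2^{-k}$ the coins open all these weak
elements. On this event write $G(x)-G(x')$ as $(G-F^\omega)(x)$, plus the
increments of $F^\omega$ along the path, plus $(F^\omega-G)(x')$. Apply the
Cauchy--Schwarz inequality, and average over $x\in A$, $x'\in A'$ and the coins.

Applying Eq.~(\ref{key}) to the two ends of a bond of $\zeta$, with $M=\ell=1$,
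gives $\sigma(p_c+w)\le C(1+T)\Phi$. Letting $h\to0$ completes the proof of
Eq.~(\ref{all}). To do better we must use the factor $1/M$.

Consider first the triangular lattice at $p=p_c-w$. We draw it as $\mathbb Z^2$
with one diagonal in each square, which changes $D$ by a constant factor. Let
$B(x,r)$ be the box of radius $r$ around $x$. We use three known facts
\cite{kes}.

(a) At densities within $3w$ of $p_c$ and on scales $r\le3L$, the
Russo--Seymour--Welsh bounds hold and the one-arm probability is of order
$\pi(r)$. Also $\sum_{r\le L}r\pi(r)\le CL^2\pi(L)$.

(b) At density $p_c-w/2$ an open path leads from $B(0,L)$ to distance $r$ with
probability at most $Ce^{-cr/L}$. The same holds for closed paths at density
$p_c+w$, where $B(0,L)$ is connected to infinity with probability at least $c$.

(c) Call a site {\em important} if four alternating arms lead from it to
distance $L/2$, two of them in $\zeta$ and two made of sites that are not firm.
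This has probability at most $C/wL^2$. Here Kesten's scaling relation is
combined with the near-critical stability of mixed arm events \cite{stab}.

Facts (a) and (b) give $R^2(p_c-w/2)\le CL^2\pi(L)$, which is the upper bound in
Eq.~(\ref{two}).

Put $M=\kappa L^2\pi(L)$. A {\em core} at $x$ is a connected set of at least $M$
firm sites in $B(x,2L)$ which contains a circuit around $B(x,L)$. For a small
constant $\kappa$ it exists with probability at least $c$. Indeed, by (a) the
number of sites of $B(x,L/2)$ joined by firm paths to the boundary of $B(x,2L)$
has mean of order $L^2\pi(L)$ and second moment of order $[L^2\pi(L)]^2$. This
is the usual computation of Ref.~\cite{iic}. So the number exceeds $M$ with
probability at least $c$, and by the Harris inequality we may also require a
firm circuit, which joins all these paths.

Let $K$ be a large constant, $n=KL$ and $\rho=\sqrt K L$, rounded to integers.
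We call $v\in\mathbb Z^2$ {\em good} if the following three conditions hold.

(i) Some $x\in B(nv,n/4)$ has a core which is joined in $\zeta$ to the boundary
of $B(x,\rho)$.

(ii) No path in $B(nv,3n)$ that is closed in $\zeta$ has diameter $\rho$ or
more.

(iii) At most $k$ weak sites in $B(nv,3n)$ are important.

For a given $x$, the event in (i) has probability at least $c$, by (b) and the
Harris inequality. There are $cK$ independent trials, so (i) fails with
probability at most $e^{-cK}$. By (b), condition (ii) fails with probability at
most $CK^2e^{-c\sqrt K}$. By (c), condition (iii) fails with probability at most
$CK^2/k$. Choosing first $K$ and then $k$, we make the probability of being good
as close to one as we wish, uniformly in $w$. For each good $v$ we select one
core $A_v$ as in (i).

Let $v$ and $v'$ be good neighbors. Their cores are joined in $\zeta$ inside
$B(nv,3n)$, since a closed path separating them would violate (ii). Consider all
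$\zeta$ paths between the cores that lie in $B(nv,4n)$ and have their weak sites
in $B(nv,3n)$. Take a self-avoiding one with the fewest weak sites, meeting the
cores only at its ends, and let $z$ be a weak site on it.

Prolonging the path inside the cores gives two disjoint arms from $z$ to
distance $L/2$. These arms are neither adjacent nor joined by a firm path in
$B(z,L/2)$, for otherwise $z$ could be bypassed. By planar duality, each of the
two sectors between them contains an arm of sites that are not firm. Thus $z$ is
important, and the path has at most $k$ weak sites. So Eq.~(\ref{key}) applies
to $A_v$ and $A_{v'}$, with $\Omega=B(nv,4n)$ and $\ell=Cn^2$.

Goodness has a finite range of dependence, so the good points dominate
independent percolation of high density \cite{lss}. Hence an $N\times N$ square
has $cN$ disjoint good crossings from left to right, with probability tending to
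one \cite{grim}. Since $u$ is bounded, $G_{A_v}$ changes by at least $Nn/2$
along each crossing when $N$ is large. The square has at most $2N^2$ edges. By
the Cauchy--Schwarz inequality, the sum of $(G_{A_v}-G_{A_{v'}})^2$ over good
neighbors is therefore at least $cN^2n^2$. By Eqs.~(\ref{JD}) and (\ref{key}),
its mean is at most $CN^2n^2(n^2+T/M)\Phi$. Thus
\begin{equation}
D\ge\frac{c}{n^2+T/M}.
\end{equation}
As $h\to0$ this gives $D_0\ge cMw^{-1/H}$, and Eq.~(\ref{two}) is proved.

Now let $d\ge11$. A box of the size of the correlation length then contains many
large clusters, and the block argument is not available. Instead we compare $D$
with the static conductivity, which obeys \cite{ghl}
\begin{equation}
\sigma(p_c+w)\ge cw^3
\label{t3}
\end{equation}
(see also Lemma 1.6(ii) of Ref.~\cite{zp}). This already settles the case
$X\ge h^m$. In the other two cases $|X|\le w$, $D_*=hw^{-1/H}$ and
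$h\le w^{3+1/H}$. Since $D/h$ is non-increasing, it is enough to prove, for
small $\eta>0$, that
\begin{equation}
\Phi\ge c\,w^{3+7\eta}\quad\text{when}\quad h=w^{3+1/H}.
\label{goal}
\end{equation}
For this $h$ we have $T\le Cw^{-3}$. From now on the constants may depend on
$\eta$ and on the integers $k$ and $n$ introduced below.

By a cluster we now mean a cluster of firm bonds; all of them are finite. Let
$U(x)$ be $x_1$ plus a square integrable stationary field, and let it be
constant on clusters. Its mean given $\zeta$ is a trial function for $\sigma$.
Given $\zeta$, each bond of $\zeta$ is weak with probability at most $Cw$, and
$U$ changes only across weak bonds. So the Cauchy--Schwarz inequality and
Eq.~(\ref{t3}) give
\begin{equation}
cw^3\le Cw\sum_y\av{[U(y)-U(0)]^2;\ 0y\text{ weak}},
\label{dil}
\end{equation}
where the semicolon restricts the average to the event that follows it. We shall
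construct $U$ from $G$ and bound the right side by $\Phi$.

Put $M=w^{-2+2\eta}$. Call a cluster {\em large} if it has at least $M$ sites,
and {\em small} otherwise. Form the {\em cluster graph}, whose vertices are the
clusters and whose edges are the weak bonds between different clusters. Fix an
integer $k$. If some large cluster is within $k$ steps of a cluster $A$, let
$o(A)$ be the nearest one. Ties are broken by the lexicographically first site.
Otherwise let $o(A)$ be the union of the clusters within $k$ steps of $A$. On
$A$ we set $U=G_{o(A)}$.

Let $\mathcal N(A)$ be the number of self-avoiding paths in the cluster graph
which start at $A$, have at most $2k$ edges and end at a large cluster. Paths of
length zero are included. Put $\Lambda=\ln^2(1/w)$. We call a lattice bond {\em
good} if every cluster $A$ within distance $w^{-3}$ of it has the following
three properties.

(I) It has at most $\Lambda w^{-2}$ sites, and any two of them are joined by a
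firm path of length at most $\Lambda/w$.

(II) No self-avoiding path consisting of $k$ small clusters starts at $A$.

(III) $\mathcal N(A)\le w^{-2\eta}$.

We claim that for every $\gamma$ there is a $k$ such that, for small $w$,
\begin{equation}
\operatorname{Prob}(\text{a given bond is not good})\le Cw^\gamma.
\label{bad}
\end{equation}

Let $g(x)$ be the probability that $0$ and $x$ lie in the same cluster, and let
$\chi=\sum_xg(x)$. For $d\ge11$ it is known that \cite{lace,an,ba}
\begin{equation}
g(x)\le C(1+|x|)^{2-d},\qquad \chi\le C/w,\qquad
\operatorname{Prob}(|A_0|\ge j)\le Cj^{-1/2},
\label{mf}
\end{equation}
where $A_x$ denotes the cluster of $x$. Let $f\ge0$, and suppose that a function
$\phi$ and a number $\lambda$ satisfy $g*f\le\phi$ and
$g*\phi^2\le\lambda\phi$. The tree-graph inequality \cite{an} bounds the $n$th
moment of $Y=\sum_{y\in A_x}f(y)$ by a sum over $(2n-3)!!$ binary trees. By
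induction from the leaves, each tree contributes at most $\lambda^{n-1}\phi(x)$.
Summing the exponential series, we get
\begin{equation}
\av{e^{Y/4\lambda}}\le1+\phi(x)/\lambda.
\label{tree}
\end{equation}

We use this three times. First take $f=1$, $\phi=\chi$ and $\lambda=\chi^2$.
This gives
\begin{equation}
\operatorname{Prob}(|A_x|>j)\le2e^{-cw^2j}.
\label{vol}
\end{equation}
Next take $f(y)=(1+|y-z|)^{2-d}$ and $\phi(x)=C(1+|x-z|)^{4-d}$. Since $d>8$,
the function $\phi^2$ decays faster than $|x|^{-d}$, and $\lambda=C$ is allowed.
This controls
\[
W(A)=\sup_z\sum_{y\in A}(1+|y-z|)^{2-d},
\]
because restricting the supremum to $z\in A$ loses at most a factor $2^{d-2}$.
Finally, condition on a cluster $A$ with $W(A)\le\Lambda$, and let $f(y)$ be the
number of lattice bonds from $y$ to $A$. The cluster of a site outside $A$ is
stochastically smaller than an unconditioned one, and we may take
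$\phi=C\Lambda$ and $\lambda=C\chi\Lambda$.

Call a family of clusters {\em regular} if each member has at most
$\Lambda w^{-2}$ sites and $W\le\Lambda$, and if any two members are joined by
at most $\Lambda^3/w$ lattice bonds. The three estimates and a union bound show
that the clusters within distance $2w^{-3}$ of the origin form a regular family,
except with probability smaller than any power of $w$.

The second part of (I) follows by exploration, as in Ref.~\cite{kn}. In any
subgraph of the lattice the mean cluster size is at most $\chi$. So for some
$j\le\lceil2\chi\rceil$ the mean number of sites at chemical distance $j$ from
$x$ is at most $1/2$. Explore up to this distance and repeat in the remaining
subgraph. The chemical radius then exceeds $i\lceil2\chi\rceil$ with probability
at most $2^{-i}$. Thus (I) also fails with probability smaller than any power of
$w$.

For (II) we reveal the clusters of a path one after another. A cluster with $j$
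sites has at most $2dj$ boundary bonds, and each of them is weak with
conditional probability at most $Cw$. Each new cluster is stochastically smaller
than $A_0$, and $\av{\min(|A_0|,M)}\le C\sqrt M$ by Eq.~(\ref{mf}). So the mean
number of forbidden paths from a given site is at most
$(Cw\sqrt M)^{k-1}=(Cw^\eta)^{k-1}$. It suffices to take
$(k-1)\eta\ge\gamma+3d$.

For (III), let $\mathcal N_n$ be the number of ordered $n$-tuples of the paths
counted by $\mathcal N(A_x)$ whose clusters together form a regular family.
Condition on $A_x$ and on the clusters and weak bonds of the first $n-1$ paths.
Let $S$ be the union of these clusters, so that $|S|\le C\Lambda w^{-2}$ and
$W(S)\le C\Lambda$. Bonds not touching $S$ are still unconditioned. The unused
boundary bonds of these clusters are weak independently, with probability at
most $Cw$.

Cut the $n$th path at its visits to $S$. This leaves at most $2k$ pieces, which
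are of three kinds. The first kind is a single weak bond between two clusters of
$S$, either used before or new. By regularity the mean number of such bonds is
at most
\[
C+Cw\cdot\Lambda^3/w\le C\Lambda^3.
\]
The second kind leaves $S$ and returns to it after $i\ge2$ weak bonds. Replace
each passage through a new cluster by $g$, and sum the last one over the
neighbors of $S$. The total weight is at most
\[
C|S|w\,(Cw\chi)^{i-2}\,W(S)\,w\le C\Lambda^2.
\]
The third kind leaves $S$ and ends in a new large cluster after $i\ge1$ weak
bonds. It occurs at most once, and its total weight is at most
\[
C|S|w\,(Cw\chi)^{i-1}M^{-1/2}\le C\Lambda w^{-\eta}.
\]

The path is self-avoiding, so its weak bonds are distinct and its connections
through new clusters occur disjointly. By the van den Berg--Kesten inequality
\cite{grim}, the mean number of paths with a given sequence of kinds is at most
the product of these weights. Hence
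$\av{\mathcal N_n}\le C\Lambda^{6k}w^{-\eta}\av{\mathcal N_{n-1}}$, with
$\mathcal N_0=1$. If the clusters within distance $2w^{-3}$ form a regular
family, then $\mathcal N_n=\mathcal N^n$ for every cluster within distance
$w^{-3}$. By Markov's inequality, the probability that the family is regular and
(III) fails for $A_x$ is at most $C(\Lambda^{6k}w^\eta)^n$. Since $n$ is
arbitrary, Eq.~(\ref{bad}) follows.

We can now estimate the right side of Eq.~(\ref{dil}), starting with the bonds
that are not good. If no cluster meeting the box of radius $(k+1)(j+1)$ around
the origin has more than $j$ sites, then $o(A_0)$ lies in this box. Hence
Eqs.~(\ref{cut}) and (\ref{vol}) give $\av{U(0)^4}^{1/4}\le Cw^{-3-1/H}$, with
an exponent independent of $k$. We choose $\gamma=32+4/H$ in Eq.~(\ref{bad}). By
the Cauchy--Schwarz inequality these bonds then contribute at most $Cw^{10}$ to
the sum.

Let $b$ be a good weak bond between clusters $A$ and $A'$. If their component in
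the cluster graph has no large cluster, then by (II) both $o(A)$ and $o(A')$
equal the whole component, and $U$ does not change across $b$. Otherwise, again
by (II), $o(A)$ and $o(A')$ are large clusters at most $k-1$ steps away. Suppose
that they differ. By the rule for ties, every cluster on a shortest path from
$A$ to $o(A)$ is assigned to $o(A)$, and similarly for $A'$. So these two
shortest paths, together with $b$, form a self-avoiding path with fewer than
$2k$ edges between two large clusters.

Choose this path by a translation invariant rule, and let $\Omega_b$ be the
union of its clusters. By (I) and Eq.~(\ref{key}), the squared change of $U$
across $b$ is at most
\[
C\sum_{z\in\Omega_b}\big[\Lambda J(z)/w+\Delta(z)/M\big].
\]
If $z\in\Omega_b$, the path splits at $A_z$ into two paths counted by
$\mathcal N(A_z)$. By (III), a site $z$ therefore belongs to $\Omega_b$ for at
most $2kw^{-4\eta}$ good bonds $b$. Translation invariance and Eq.~(\ref{JD})
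now bound the contribution of the good bonds by
\[
Cw^{-4\eta}\big(\Lambda/w+T/M\big)\Phi\le C\Lambda w^{-1-6\eta}\,\Phi.
\]
Inserting both contributions into Eq.~(\ref{dil}), we find
\begin{equation}
cw^3\le C\Lambda w^{-6\eta}\,\Phi+Cw^{11}.
\end{equation}
This proves Eq.~(\ref{goal}). Since $\eta$ is arbitrary, it completes the proof
of Eq.~(\ref{high}).

In summary, the relations (\ref{rel}) hold in high dimensions for the whole
class of dynamics (\ref{H}), but the exponents in them are not fixed by the
geometry of percolation. For example, replacing Poisson switching by an
Ornstein--Uhlenbeck potential changes $(q,s,m)$ from $(1,3/4,1/4)$ to
$(2,3/5,1/5)$. On the triangular lattice the same potential gives $q=163/36$.
The lower bound in Eq.~(\ref{high}) loses a factor $w^\eta$, which does not
affect the exponents and is absent in the Poisson case \cite{zp}. We have not
shown that a limiting function $\psi$ exists, and we have not computed $s$ and
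$m$ in two dimensions. It remains open whether $q=2\nu-\beta+1/H$ holds for
$3\le d\le10$, and whether it extends to conducting droplets in Brownian motion.

\end{document}
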